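\documentclass[reqno]{amsart}
\usepackage{mathtools, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\SH{\mathbf{SH}}
\DeclareMathOperator\Psh{Psh}
\DeclareMathOperator\Map{Map}
\DeclareMathOperator\Th{Th}
\DeclareMathOperator\cofib{cofib}
\newcommand\Sub{\mathrm{Sub}}
\newcommand\HolStk{\mathrm{HolStk}}
\newcommand\CAlg{\mathrm{CAlg}}
\newcommand\PrL{\mathbf{Pr}^{\mathbf{L}}}
\newcommand\hol{\mathrm{hol}}
\newcommand\fin{\mathrm{fin}}
\newcommand\red{\mathrm{red}}
\newcommand\op{\mathrm{op}}
\newcommand\pt{\mathrm{pt}}
\newcommand\id{\mathrm{id}}
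\newcommand\comps{\mathbb{C}}
\newcommand\aff{\mathbb{A}}

\title[A Short Proof of the Complex Analytic Localization Theorem]{A Short Proof of the Localization Theorem for the Motivic Homotopy Theory of Complex Analytic Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Magen's localization theorem for the unstable and stable motivic homotopy theory of complex analytic stacks with finite stabilizers. Two maps to a coordinate chart that agree on a closed subspace are joined, near that subspace, by a line segment. This contracts the \v{C}ech nerve of the restriction map, and the theorem follows. The only analysis involved is the inverse function theorem.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A motivic spectrum over a scheme can be recovered by gluing its restrictions to a closed subscheme and to the complementary open. This fact, on which the construction of the six operations rests, goes back to \cite[Theorem 3.2.21]{MV}:
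\begin{thm*}[Morel--Voevodsky]
For a closed immersion $i : Z \to S$ of schemes with complement $j : U \to S$, the sequence $j_! j^* \to \id \to i_* i^*$ of endofunctors of $\SH(S)$ is exact, and $i_*$ is fully faithful.
\end{thm*}

Magen constructed a complex analytic counterpart $\SH^\hol$ of $\SH$ in \cite{Fundamentals}, and proved the following in \cite{Gluing}. It is the input for the six operations on $\SH^\hol$ obtained in \cite{6FF}.

\begin{thmX}[Complex analytic localization theorem] \label{thmX:main}
Suppose that $S$ is a complex analytic stack having an analytic Nisnevich cover by quotients of complex spaces by finite groups. For every embedding $i : Z \to S$ with complement $j : U \to S$, and every $F \in \SH^\hol(S)$, there is an exact triangle
\[
	j_! j^* F \to F \to i_* i^* F .
\]
Moreover, $\SH^\hol(Z) \xrightarrow{i_*} \SH^\hol(S) \xrightarrow{j^*} \SH^\hol(U)$ is a fibre sequence of stable categories.
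\end{thmX}

Our purpose is to give a simpler proof. We prove the full statement of \cite[\S5.3.2]{Gluing}, which includes the unstable theory $H^\hol$ and the unique extension of $\SH^\hol$ to non-reduced stacks: see Theorem \ref{thm:main}.

Let us first recall how results of this kind have been proven. The argument of Morel and Voevodsky was adapted to equivariant schemes by Hoyois \cite{sixopsequiv}, to spectral algebraic spaces by Khan \cite{Khan}, to algebraic stacks by Khan and Ravi \cite{KR}, and to differentiable stacks by Cnossen \cite{Cnossen}. The shortest account we know is \cite[\S1]{FrLoc}, for schemes. In \cite{Gluing}, which contains the only earlier proof of Theorem \ref{thmX:main} that we know, the argument is axiomatized and runs as follows.
\begin{enumerate}
	\item The gluing square of a submersion $X \to S$ is cut into fibres, one for each partial section $t : Z \to X$, after an arbitrary submersive change of base. This requires passing to presheaves on all spaces over $S$, and then coming back.
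	\item The fibres are shown to be invariant under \'etale neighbourhoods of $t$.
	\item One extends $t$ to a section, compares $X$ with the normal bundle of that section, and contracts the bundle. In the analytic case, this step and the conservativity of $i_*$ use Stein theory, an equivariant embedding theorem, and flatness criteria.
	\item The result is carried to pointed objects and then to spectra, using a projection formula for $i_*$.
\end{enumerate}

We will not form these fibres. Instead, we declare that a family of open subspaces of $T \to S$ is a cover as soon as it covers $T_Z = T \times_S Z$. It suffices to consider those $X$ that are open in a vector bundle over a finite covering space of $S$, and for these we make two observations about the restriction map $X \to i_* X_Z$.
\begin{enumerate}
	\item It is locally surjective, because holomorphic functions extend locally from $T_Z$ to $T$.
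	\item If $a, b : T \to X$ agree on $T_Z$, then $(1-t)a + tb$ takes values in $X$ near $T_Z$, for any function $t$ on $T$.
\end{enumerate}
By the first, $i_* X_Z$ is the colimit of the \v{C}ech nerve. By the second, the \v{C}ech nerve is constant up to homotopy. So $X \to i_* X_Z$ is an equivalence, and the unstable theorem follows. The stable theorem is then a matter of imposing two universal properties in either order.

Several ingredients are borrowed. Local extension of maps and linear homotopies are already the geometric input in \cite{MV}, and our use of them is modelled on the familiar reason why affine bundles are motivic equivalences. Lemma \ref{lem:pushforward} is a version of the exactness property of $i_*$ used in the earlier proofs, as in \cite[Theorem 4.12]{sixopsequiv} and \cite[\S3.1]{Khan}. Working with neighbourhoods of $Z$ is close in spirit to the use of henselizations along $Z$ in \cite{DKO}. The coordinates in Lemma \ref{lem:charts} come from Cartan's averaging trick \cite{Cartan}. The commutation of $\otimes$-inversion with monoidal localization is well known, see for instance \cite[Lemma 2.40]{GH}. Finally, we reduce to global quotients and pass to non-reduced stacks in the same way as \cite{Gluing}.

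\subsection{Outline}

Section \ref{S:prelims} recalls the definitions. Section \ref{S:formal} restates the localization property as an equivalence of categories, and reduces it to the unstable theory over a global quotient. That case, which is the substance of the theorem, is proven in Section \ref{S:quotient}. Section \ref{S:main} concludes. Appendix \ref{S:SH} reviews the construction of $\SH^\hol$, for readers who wish to start from its universal property alone. No result of \cite{Gluing} or \cite{6FF} is used.

\subsection{Notations and Conventions}

\begin{enumerate}
	\item Categories are $\infty$-categories in the sense of \cite{htt,ha}, and presheaves take values in spaces unless we say otherwise. Objects are identified with the presheaves they represent.
	\item Complex spaces are Hausdorff and may be non-reduced. As usual, we impose a size condition, such as second countability, so that they form a small site. A \emph{stack} is a sheaf on this site for the topology of open covers.
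	\item A map of complex spaces is a \emph{submersion} if it is locally isomorphic, over its target $S$, to an open subspace of some $S \times \comps^n$. Embeddings are closed. Submersions and embeddings of stacks are representable by definition.
	\item A \emph{global quotient} is a quotient stack $X/G$, with $G$ a finite group and $X$ a complex $G$-space. Representations are complex and finite dimensional.
	\item A morphism $\mathcal A \to \mathcal A'$ in $\CAlg(\PrL)$ \emph{freely imposes} a property if the functor $\CAlg(\PrL)_{\mathcal A'/} \to \CAlg(\PrL)_{\mathcal A/}$ is fully faithful, and its image consists of the morphisms $\mathcal A \to \mathcal B$ with that property.
\end{enumerate}

\section{Preliminaries} \label{S:prelims}

\subsection{Pullback Formalisms}

We use the language of \cite{DG,Fundamentals}. Let $\mathcal C$ be a category with a class of maps, here called submersions, that contains the equivalences and is stable under composition and base change. A \emph{pullback formalism} is a functor $D : \mathcal C^\op \to \CAlg(\PrL)$ such that, for each submersion $f : X \to S$, the functor $f^*$ has a left adjoint $f_\sharp$ that commutes with arbitrary base change and satisfies the projection formula $f_\sharp(A \otimes f^* B) \simeq f_\sharp A \otimes B$. We put $[X] = f_\sharp 1$. Morphisms of pullback formalisms are natural transformations that commute with the functors $f_\sharp$.

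We recall a formal descent property:
\begin{thm}[{\cite[Theorem 2.4.3]{Fundamentals}}] \label{thm:descent}
Let $D \to D'$ be a morphism of pullback formalisms, and let $\{S_a \to S\}_a$ be a family of submersions such that $D(S) \to \prod_a D(S_a)$ is conservative. Then $D'$ satisfies descent along this family.
\end{thm}

\subsection{Holomorphic Motivic Homotopy}

The following definitions are those of \cite[\S5.3]{Fundamentals}.
\begin{description}
	\item[Topology] The \emph{(analytic) Nisnevich topology} is generated by the open covers and by the families $\{W \to T, \tilde T \to T\}$, where $W$ is open in $T$ and $\tilde T \to T$ is a representable local biholomorphism that is invertible over the complement of $W$. A \emph{Nisnevich cover} is a covering family of submersions.

	\item[Stacks] $\HolStk^\fin$ is the category of stacks having a Nisnevich cover by global quotients $X/G$. Requiring the spaces $X$ to be reduced defines $\HolStk^{\fin,\red}$. Each of these categories contains the source of any submersion to one of its objects.

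	\item[Unstable theory] $H^\hol(S)$ is the category of Nisnevich sheaves, on the category of submersions to $S$, that send vector bundle torsors to equivalences. It is a pullback formalism for the Cartesian monoidal structures. The functors $f^*$ are induced by base change, so that $(f_* F)(T) = F(T \times_S S')$ for $f : S' \to S$. If $f$ is a submersion, then $f^*$ is restriction of sheaves.

	\item[Stable theory] Given a morphism $H^\hol(S) \to \mathcal A$ in $\CAlg(\PrL)$ with $\mathcal A$ pointed, the \emph{Thom space} of a vector bundle $E \to S$ is $\Th(E) = \cofib([E \setminus 0] \to [E]) \in \mathcal A$. The pullback formalism $\SH^\hol$ on $\HolStk^{\fin,\red}$ is the initial one under $H^\hol$ whose values are pointed and in which all Thom spaces are $\otimes$-invertible.
\end{description}

Restriction of sheaves to a cover is conservative, so by Theorem \ref{thm:descent} every pullback formalism under $H^\hol$ satisfies Nisnevich descent. On global quotients, $\SH^\hol$ is given by the usual formula:

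\begin{prp} \label{prp:SH}
For a global quotient $X/G \in \HolStk^{\fin,\red}$, the functor $H^\hol(X/G) \to \SH^\hol(X/G)$ freely imposes that the target is pointed and that $\Th((X \times V)/G)$ is invertible for every representation $V$ of $G$.
\end{prp}

One may take this formula, together with descent, as the definition of $\SH^\hol$. Appendix \ref{S:SH} checks that it agrees with the definition above.

\section{Formal Properties of Gluing} \label{S:formal}

Let $D$ be a pullback formalism on $\HolStk^\fin$ or $\HolStk^{\fin,\red}$ with $D(\emptyset) \simeq \pt$. Let $i : Z \to S$ be an embedding in that category, with complement $j : U \to S$.

\begin{defn}[{\cite[\S3]{Gluing}}]
The embedding $i$ is \emph{$D$-closed} if $i_*$ is conservative and the \emph{gluing square}
\begin{equation} \label{eqn:gluing}
	\begin{tikzcd}
		j_\sharp j^* F \ar[d] \ar[r] & F \ar[d] \\
		j_\sharp j^* i_* i^* F \ar[r] & i_* i^* F
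	\end{tikzcd}
\end{equation}
is coCartesian for all $F \in D(S)$.
\end{defn}

Write $D_Z(S) \subseteq D(S)$ for the full subcategory of those $F$ for which $j^* F$ is terminal. Base change shows that $j^* j_\sharp \simeq \id$, and that $i^* j_\sharp$ is constant at the initial object. By adjunction, the latter says that $i_*$ takes values in $D_Z(S)$.

\begin{lem} \label{lem:reformulation}
The following are equivalent:
\begin{enumerate}
	\item $i$ is $D$-closed.
	\item $i_* : D(Z) \to D_Z(S)$ is an equivalence.
	\item $i^* : D(S) \to D(Z)$ freely imposes that $[U]$ is initial.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda F$ be the pushout of $j_\sharp \pt \leftarrow j_\sharp j^* F \to F$. Applying $j^*$ shows that $\lambda F \in D_Z(S)$. If $N \in D_Z(S)$, then $\Map(j_\sharp A, N)$ is contractible for all $A$, so $\Map(\lambda F, N) \simeq \Map(F, N)$. Thus $\lambda$ is the localization onto $D_Z(S)$. Note that $i^*$ inverts $F \to \lambda F$.

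The square \eqref{eqn:gluing} is coCartesian exactly when the map $\lambda F \to i_* i^* F \simeq i_* i^* \lambda F$ is invertible, and this map is the unit at $\lambda F$. So it is coCartesian for all $F$ exactly when $i^* : D_Z(S) \to D(Z)$ is fully faithful. A fully faithful left adjoint is an equivalence if and only if its right adjoint is conservative. Hence (1) and (2) are equivalent.

The projection formula gives $\Map([U] \otimes A, N) \simeq \Map(j^* A, j^* N)$ for $A, N \in D(S)$. Since $j^*$ is essentially surjective, $\lambda$ is the localization at the maps $\emptyset \to [U] \otimes A$. This class is stable under tensoring, so $\lambda$ is a symmetric monoidal localization, and it freely imposes that $[U]$ is initial (\cite[Proposition 5.5.4.20]{htt} and \cite[Propositions 2.2.1.9 and 4.1.7.4]{ha}). Therefore (3) also says that $i^* : D_Z(S) \to D(Z)$ is an equivalence.
\end{proof}

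\begin{lem} \label{lem:locality}
Suppose that $D$ satisfies Nisnevich descent, and that the base changes $i_a : Z_a \to S_a$ of $i$ to the members of a Nisnevich cover of $S$ are $D$-closed. Then $i$ is $D$-closed.
\end{lem}
\begin{proof}
Passing to right adjoints in the base change formula shows that $i_*$ commutes with pullback along submersions. So the unit of $i^* \dashv i_*$ at an object of $D_Z(S)$, and the counit at any object, pull back to the corresponding maps for the $i_a$. These are invertible by Lemma \ref{lem:reformulation}. Pullback to either of the covers $\{S_a\}_a$ and $\{Z_a\}_a$ is conservative, so condition (2) holds for $i$.
\end{proof}

\subsection{Stabilizing}

\begin{prp} \label{prp:stabilize}
Let $i : Z \to S$ be an embedding in $\HolStk^{\fin,\red}$ with $S$ a global quotient. If $i$ is $H^\hol$-closed, then it is $\SH^\hol$-closed.
\end{prp}
\begin{proof}
Write $S = X/G$, so that $Z$ is also a quotient by $G$, and consider the square
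\[
	\begin{tikzcd}
		H^\hol(S) \ar[d] \ar[r, "i^*"] & H^\hol(Z) \ar[d] \\
		\SH^\hol(S) \ar[r, "i^*"] & \SH^\hol(Z) .
	\end{tikzcd}
\]
The top arrow freely imposes that $[U]$ is initial, by Lemma \ref{lem:reformulation}. By Proposition \ref{prp:SH}, each vertical arrow freely imposes pointedness and the invertibility of the Thom spaces of representations of $G$. The top arrow respects these Thom spaces, so $H^\hol(S) \to \SH^\hol(Z)$ freely imposes all of these properties together. It follows that the bottom arrow freely imposes that $[U]$ is initial, and Lemma \ref{lem:reformulation} applies again.
\end{proof}

\section{Gluing over a Global Quotient} \label{S:quotient}

Fix a finite group $G$, a complex $G$-space $S$, and an invariant closed complex subspace $i : Z \to S$ with complement $U$. The category of submersions to $S/G$ is the ordinary category $\Sub_S$ of equivariant submersions $T \to S$ and equivariant maps over $S$. We write $T_Z$ and $T_U$ for the base changes of $T$, and abbreviate
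\[
	H(S) = H^\hol(S/G), \qquad H(Z) = H^\hol(Z/G), \qquad H_Z(S) = H^\hol_{Z/G}(S/G).
\]
Thus $H_Z(S)$ consists of those $F \in H(S)$ such that $F(T) \simeq \pt$ whenever $T_Z$ is empty.

\begin{thm} \label{thm:quotient}
The functor $i_* : H(Z) \to H_Z(S)$ is an equivalence.
\end{thm}

The proof is given in \S\ref{S:restriction}.

\subsection{Charts}

\begin{rmk} \label{rmk:germs}
Let $x$ be a point of a complex $G$-space, with stabilizer $G_x$. As the space is Hausdorff, $x$ has arbitrarily small $G_x$-invariant open neighbourhoods $N$ that are disjoint from $gN$ for all $g \notin G_x$, so that $GN = G \times_{G_x} N$. Hence a $G_x$-equivariant germ at $x$ of a map to a $G$-space extends to a $G$-equivariant map on an invariant neighbourhood of $x$.
\end{rmk}

\begin{defn}
A \emph{chart} over $S$ is an object of $\Sub_S$ isomorphic to $G \times_K W$, where $K \subseteq G$ is a subgroup, $V$ is a representation of $K$, and $W \subseteq S \times V$ is a $K$-invariant open subspace.
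\end{defn}

Invariant open subspaces of charts are charts. Also, every chart over $Z$ is the base change of a chart over $S$: an invariant open $W \subseteq Z \times V$ is the base change of the invariant open $W \cup (U \times V)$ of $S \times V$.

\begin{lem} \label{lem:charts}
Every object $p : X \to S$ of $\Sub_S$ has an open cover by charts.
\end{lem}
\begin{proof}
Let $x \in X$, put $s = p(x)$ and $K = G_x$, and let $V$ be the tangent space at $x$ of the fibre $X_s$, which is a representation of $K$. Since $p$ is a submersion, there is a germ $\phi : (X,x) \to (V,0)$ such that $(p,\phi) : (X,x) \to (S \times V, (s,0))$ is invertible. After a linear change of coordinates, the derivative of $\phi|_{X_s}$ at $x$ is the identity. The same is then true of the $K$-equivariant germ
\[
	\psi = \frac{1}{|K|} \sum_{k \in K} k \circ \phi \circ k^{-1} .
\]
In the coordinates $(p,\phi)$, the germ $(p,\psi)$ reads $(y,v) \mapsto (y, \Psi(y,v))$, with $\partial_v \Psi(s,0) = \id$. Embed $(S,s)$ in some $(\comps^n,0)$ and extend $\Psi$ to $(\comps^n \times V, 0)$. By the inverse function theorem, the same formula defines an automorphism of this germ over $\comps^n$. Its base change $(p,\psi)$ is therefore invertible.

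So $(p,\psi)$ identifies a small $K$-invariant neighbourhood $N$ of $x$ with a $K$-invariant open subspace of $S \times V$, and $GN$ is a chart by Remark \ref{rmk:germs}.
\end{proof}

\begin{lem} \label{lem:extension}
Let $X$ be a chart, let $T \in \Sub_S$, and let $f : T_Z \to X$ be an equivariant map over $S$. Every $z \in T_Z$ has an invariant open neighbourhood $T' \subseteq T$ such that $f|_{T'_Z}$ extends to a map $T' \to X$ in $\Sub_S$.
\end{lem}
\begin{proof}
Write $X = G \times_K W$ with $W \subseteq S \times V$. After translating $z$, we have $f(z) \in W$, and then $G_z \subseteq K$. Near $z$, the map $f$ is given by a $G_z$-equivariant germ $(T_Z, z) \to V$. This extends to a germ $(T,z) \to V$ because $\mathcal O_{T,z} \to \mathcal O_{T_Z,z}$ is surjective, and the average of an extension over $G_z$ is an equivariant extension. The resulting germ $(T,z) \to S \times V$ lands in the open subspace $W$. Now apply Remark \ref{rmk:germs}.
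\end{proof}

\subsection{Covers of a Closed Subspace}

Let $\aff = S \times \comps \in \Sub_S$, with the trivial action on $\comps$. Its sections over $T$ are the invariant holomorphic functions on $T$.

\begin{defn}
A \emph{$Z$-cover} of $T \in \Sub_S$ is a family of invariant open subspaces whose union contains $T_Z$. These form a pretopology on $\Sub_S$, whose sheaves we call \emph{$Z$-sheaves}. A presheaf $F$ is \emph{$Z$-local} if it is a $Z$-sheaf and $F(T) \to F(\aff \times T)$ is an equivalence for all $T$. We write $L_Z$ for the localization of $\Psh(\Sub_S)$ onto the $Z$-local presheaves, and call the maps it inverts \emph{$Z$-equivalences}.

A map $P \to Q$ of presheaves of sets is \emph{locally surjective} if every section of $Q$ lifts to $P$ on the members of some $Z$-cover. A subpresheaf is \emph{dense} if its inclusion is locally surjective.
\end{defn}

Dense inclusions are inverted by $Z$-sheafification, so they are $Z$-equivalences. So is the projection $\aff \times P \to P$ for any presheaf $P$, since $P$ is a colimit of representables. Consequently, the restrictions to $0$ and $1$ of a map $\aff \times P \to P'$ become homotopic after applying $L_Z$.

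The following lemma is our main tool.

\begin{lem}[Segments] \label{lem:segments}
Let $u : P \to Q$ be a locally surjective map of presheaves of sets on $\Sub_S$. Suppose that there are a dense subpresheaf $M \subseteq \aff \times (P \times_Q P)$ and a map $m : M \to P$ over $Q$ such that
\[
	m(0,a,b) = a \quad\text{and}\quad m(1,a,b) = b
\]
whenever the left sides are defined. Then $u$ is a $Z$-equivalence.
\end{lem}
\begin{proof}
We may replace $P$ and $Q$ by their $Z$-sheafifications. Since sheafification is left exact and inverts dense inclusions, $m$ then induces a map over $Q$ defined on all of $\aff \times (P \times_Q P)$. The two identities persist, as they held on dense subpresheaves.

Let $P_\bullet$ be the \v{C}ech nerve of $u$. The diagonal $\delta : P \to P_n$ is a section of the first projection $\pi : P_n \to P$, and
\[
	\aff \times P_n \to P_n, \qquad (t, a_0, \dotsc, a_n) \mapsto \bigl(a_0, m(t,a_0,a_1), \dotsc, m(t,a_0,a_n)\bigr)
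\]
is a homotopy from $\delta \pi$ to the identity. So the diagonals form a levelwise $Z$-equivalence from the constant simplicial object $P$ to $P_\bullet$, and $P \to \varinjlim P_\bullet$ is a $Z$-equivalence. This colimit is the image of $u$ \cite[Proposition 6.2.3.4]{htt}, which is dense in $Q$.
\end{proof}

\begin{lem} \label{lem:local objects}
The $Z$-local presheaves are exactly the objects of $H_Z(S)$. In particular, taking $Z = S$, the category $H(S)$ consists of the $\aff$-invariant sheaves for invariant open covers.
\end{lem}
\begin{proof}
First let $Z = S$. Objects of $H(S)$ are clearly $S$-local. For the converse, let $\{W \to T, \tilde T \to T\}$ be a generating Nisnevich cover. A point $x \in T \setminus W$ has a unique preimage in $\tilde T$, which is therefore fixed by $G_x$, and the local inverse of $\tilde T \to T$ is a $G_x$-equivariant germ. By Remark \ref{rmk:germs}, the cover is refined by an invariant open cover, so the two topologies agree. Next, let $E \to T$ be an equivariant vector bundle torsor. Averaging a germ of a section at $x$ over $G_x$ shows that $E \to T$ is locally surjective. It is then an $S$-equivalence, by Lemma \ref{lem:segments} with $m(t,a,b) = (1-t)a + tb$.

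Now let $Z$ be arbitrary. A $Z$-local presheaf is $S$-local. It is contractible on any $T$ with $T_Z = \emptyset$, since the empty family is a $Z$-cover of such a $T$. Conversely, let $F \in H_Z(S)$, and let $R \subseteq T$ be a sieve containing a $Z$-cover. The sieve $R \cup T_U$ contains an open cover, and it is the pushout of $R \leftarrow R \cap T_U \to T_U$. The presheaves $R \cap T_U$ and $T_U$ are colimits of objects lying over $U$, so $\Map(-,F)$ is contractible on both. Hence
\[
	F(T) \simeq \Map(R \cup T_U, F) \simeq \Map(R, F). \qedhere
\]
\end{proof}

\subsection{Restriction to the Closed Subspace} \label{S:restriction}

The formula $(i_* P)(T) = P(T_Z)$ extends $i_*$ to a colimit-preserving functor $\Psh(\Sub_Z) \to \Psh(\Sub_S)$. Write $L : \Psh(\Sub_Z) \to H(Z)$ for the localization.

\begin{lem} \label{lem:pushforward}
The functor $i_*$ sends maps inverted by $L$ to $Z$-equivalences. Consequently, $i_* : H(Z) \to H_Z(S)$ preserves colimits.
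\end{lem}
\begin{proof}
The functor $L_Z i_*$ preserves colimits. So by Lemma \ref{lem:local objects}, applied over the base $Z$, it suffices to treat sieves $R \subseteq Y$ containing an invariant open cover, and projections $\comps \times Y \to Y$, for $Y \in \Sub_Z$.

A section of $i_* Y$ over $T$ is a map $f : T_Z \to Y$, and $T_Z$ is covered by invariant opens $W$ on which $f$ lies in $R$. The opens $W \cup T_U$ form a $Z$-cover of $T$ on which $f$ lies in $i_* R$. Thus $i_* R$ is dense in $i_* Y$. The map $i_*(\comps \times Y) \to i_* Y$ is surjective, and Lemma \ref{lem:segments} applies to it with $m(t,(a,f),(b,f)) = ((1-t)a + tb, f)$, where $t$ is restricted to $T_Z$.

Finally, if $P$ is the colimit in presheaves of a diagram $(F_k)_k$ in $H(Z)$, then $\varinjlim_k i_* F_k \simeq i_* P \to i_* LP$ is a $Z$-equivalence to an object of $H_Z(S)$. This is the second claim.
\end{proof}

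\begin{prp} \label{prp:unit}
For every chart $X$ over $S$, the restriction map $X \to i_* X_Z$ is a $Z$-equivalence.
\end{prp}
\begin{proof}
We verify the hypotheses of Lemma \ref{lem:segments}. Local surjectivity is Lemma \ref{lem:extension}. Write $X = G \times_K W$ with $W \subseteq S \times V$, so that $X$ is open in the equivariant vector bundle
\[
	E = G \times_K (S \times V) \longrightarrow G \times_K S \cong G/K \times S .
\]
A section of $\aff \times (X \times_{i_* X_Z} X)$ over $T$ is a triple $(t,a,b)$, where $t$ is an invariant function and $a, b : T \to X$ are maps in $\Sub_S$ with the same restriction to the complex space $T_Z$. Let $M(T)$ consist of the triples such that
\begin{enumerate}
	\item $a$ and $b$ induce the same map $T \to G/K$, and
	\item the map $(1-t)a + tb : T \to E$, which makes sense by (1), lands in $X$.
\end{enumerate}
Put $m(t,a,b) = (1-t)a + tb$. This agrees with $a$ on $T_Z$, so $m : M \to X$ is a map over $i_* X_Z$, and it has the required values at $0$ and $1$.

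For an arbitrary triple, (1) holds on an invariant open $T' \supseteq T_Z$, because $G/K$ is discrete. The preimage of $X$ under $(1-t)a + tb : T' \to E$ is again an invariant open containing $T_Z$. It is thus a $Z$-cover of $T$, on which the triple lies in $M$. So $M$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
By Lemma \ref{lem:charts}, each object of $\Sub_S$ has an open cover by charts, and the finite intersections of its members are charts too. So the objects $L_Z X$, for $X$ a chart, generate $H_Z(S)$ under colimits. Likewise the objects $L X_Z$ generate $H(Z)$, since every chart over $Z$ is of the form $X_Z$.

Consider the adjunction $i^* : H_Z(S) \rightleftarrows H(Z) : i_*$. We have $i^* L_Z X \simeq L X_Z$, as both corepresent $F \mapsto F(X_Z)$. The unit at $L_Z X$ is obtained by applying $L_Z$ to the composite
\[
	X \to i_* X_Z \to i_* L X_Z .
\]
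When $X$ is a chart, both maps are $Z$-equivalences, by Proposition \ref{prp:unit} and Lemma \ref{lem:pushforward}. Since $i^*$ and $i_*$ preserve colimits, the unit is invertible on all of $H_Z(S)$, so $i^*$ is fully faithful. Its essential image is then closed under colimits and contains the generators $L X_Z$. Hence $i^*$ is an equivalence, and so is $i_*$.
\end{proof}

\section{Application to Complex Analytic Stacks} \label{S:main}

\begin{thm} \label{thm:main}
All embeddings in $\HolStk^\fin$ are $H^\hol$-closed. The pullback formalism $\SH^\hol$ extends uniquely to a pullback formalism on $\HolStk^\fin$ for which all embeddings are $\SH^\hol$-closed.
\end{thm}
\begin{proof}
An embedding into a global quotient is $H^\hol$-closed by Theorem \ref{thm:quotient} and Lemma \ref{lem:reformulation}. If it lies in $\HolStk^{\fin,\red}$, it is $\SH^\hol$-closed by Proposition \ref{prp:stabilize}. By Lemma \ref{lem:locality}, the same conclusions hold for all embeddings in $\HolStk^\fin$ and $\HolStk^{\fin,\red}$ respectively.

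It remains to treat the extension. For a submersion of complex spaces $Y \to S$ we have $Y_\red = Y \times_S S_\red$, because the product of a reduced space with $\comps^n$ is reduced. Reduction therefore descends to stacks, where the same formula holds. It gives a right adjoint of the inclusion $\HolStk^{\fin,\red} \subseteq \HolStk^\fin$, whose counit $S_\red \to S$ is an embedding with empty complement. By the formula, reduction preserves submersions and their base changes. It also preserves embeddings and their complements. So $S \mapsto \SH^\hol(S_\red)$ is an extension of the required kind.

If $D$ is any such extension, then Lemma \ref{lem:reformulation} with $U = \emptyset$ shows that $D$ inverts the counits $S_\red \to S$. Restriction to $\HolStk^{\fin,\red}$ is fully faithful on functors that invert the counits \cite[Proposition 5.2.7.12]{htt}, which gives uniqueness.
\end{proof}

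\begin{proof}[Proof of Theorem \ref{thmX:main}]
The Thom space of the trivial line bundle on $S$ is the suspension of $\cofib(1 \to [S \times \comps^\times])$. Since it is invertible, so is the suspension of the unit, and $\SH^\hol(S)$ is stable. The lower left corner of \eqref{eqn:gluing} is then zero, and $j_! = j_\sharp$, so the gluing square is the asserted triangle. The fibre sequence is condition (2) of Lemma \ref{lem:reformulation}.
\end{proof}

\appendix

\section{The Stable Category of a Global Quotient} \label{S:SH}

We recall the standard construction of a stable theory, by inverting Thom spaces locally and then gluing, and check that it has the universal property of $\SH^\hol$. The method is that of \cite[\S6]{sixopsequiv}, \cite{KR}, \cite[\S II.4.3]{Cnossen} and \cite[\S4]{Fundamentals}, and it is independent of the localization property.

\begin{proof}[Proof of Proposition \ref{prp:SH}]
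Write $H = H^\hol$ and $\mathcal C = \HolStk^{\fin,\red}$, and let $\mathcal Q \subseteq \mathcal C$ be the full subcategory of global quotients. The source of a submersion to $X/G$ is again a quotient by $G$. For $S \in \mathcal Q$, let $H(S) \to D(S)$ freely impose that the target is pointed and that the Thom spaces of all vector bundles on $S$ are invertible. This exists by \cite[Proposition 4.8.2.11]{ha} and \cite[\S2.1]{Robalo}. Thom spaces are stable under pullback, so $D$ is a functor on $\mathcal Q^\op$ under $H$. We show that $D$ has the stated description, and then that it is the restriction of $\SH^\hol$.

For a submersion $f : Y \to S$, the projection formula makes $f_\sharp \dashv f^*$ an adjunction of $H(S)$-modules. Such adjunctions, and the base change equivalences between them, are preserved by extension of scalars.

\emph{Step 1: representations suffice.} Let $S = X/G$, and let $H(S) \to \mathcal A$ be a morphism to a pointed category that inverts the Thom spaces of representations of $G$. By the preceding remark, $Y \mapsto \mathcal A_Y = \mathcal A \otimes_{H(S)} H(Y)$ is a pullback formalism on $\mathcal C_{/S}$ under $H$. It has descent for open covers by Theorem \ref{thm:descent}, so invertibility in $\mathcal A$ can be tested on an open cover of $S$.

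Let $E$ be an equivariant vector bundle on $X$, and let $x \in X$. Averaging a local trivialization that is the identity on $E_x$ gives a $G_x$-equivariant isomorphism $E|_N \cong N \times E_x$, with $N$ as in Remark \ref{rmk:germs}. The $G_x$-representation $E_x$ is a summand of the restriction of a representation $V$ of $G$, for example the induced one. So on $W = GN$ there is an equivariant bundle $E'$ with $E \oplus E' \cong W \times V$. Covering $(E \oplus E') \setminus 0$ by the two opens where one component is nonzero gives $\Th(E) \otimes \Th(E') \simeq \Th(E \oplus E')$. Hence $\Th(E)$ is invertible in each $\mathcal A_{W/G}$, and therefore in $\mathcal A$.

\emph{Step 2: $D$ is a pullback formalism on $\mathcal Q$.} For a submersion $f : Y \to S$ in $\mathcal Q$, Step 1 gives
\[
	D(Y) \simeq D(S) \otimes_{H(S)} H(Y).
\]
So $f^*$ has a $D(S)$-linear left adjoint $f_\sharp$, compatible with that of $H$. Moreover, the image of $H(Y)$ generates $D(Y)$ under colimits and the action of $D(S)$. The base change transformations for $f_\sharp$ are $D(S)$-linear and invertible on this image, so they are invertible. For the same reason, any natural transformation under $H$, from $D$ to a pullback formalism under $H$, commutes with $f_\sharp$.

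\emph{Step 3: extension to $\mathcal C$.} Extend $D$ to $\mathcal C^\op$ by right Kan extension. It still receives a map from $H$. Let $\{S_a \to S\}_a$ be any Nisnevich cover of $S \in \mathcal C$ by objects of $\mathcal Q$. The terms $S_\alpha = S_{a_0} \times_S \dotsb \times_S S_{a_n}$ of its \v{C}ech diagram lie in $\mathcal Q$. In $\Psh(\mathcal Q)$, the map $\varinjlim_\alpha S_\alpha \to \Map(-,S)$ is a monomorphism, and its pullback to any $T \in \mathcal Q$ is the covering sieve generated by the $T \times_S S_a$. Since $D|_{\mathcal Q}$ is a sheaf by Theorem \ref{thm:descent}, it follows that
\begin{equation} \label{eqn:limit}
	D(S) \simeq \varprojlim_\alpha D(S_\alpha).
\end{equation}
In particular, $D(S)$ is pointed and its Thom spaces are invertible.

For a submersion $f : Y \to S$ we likewise have $D(Y) \simeq \varprojlim_\alpha D(Y \times_S S_\alpha)$. By Step 2 and \cite[Corollary 4.7.4.18]{ha}, $f^*$ has a left adjoint that commutes with pullback to the members of any such cover. The projection formula and the compatibility with $H$ can be checked on the $S_a$, where they hold by Step 2. Base change along a map $T \to S$ can be checked on a cover of $T$ by objects of $\mathcal Q$ whose maps to $S$ factor through the $S_a$, where it also holds by Step 2. So $D$ is a pullback formalism on $\mathcal C$ under $H$.

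\emph{Step 4: the universal property.} Let $D'$ be a pointed pullback formalism on $\mathcal C$ under $H$ in which Thom spaces are invertible. It is a Nisnevich sheaf, so the argument for \eqref{eqn:limit} shows that it is the right Kan extension of $D'|_{\mathcal Q}$. Natural transformations $D \to D'$ under $H$ are thus the same as their restrictions to $\mathcal Q$, and these form a contractible space by the definition of $D|_{\mathcal Q}$. The resulting transformation commutes with the functors $f_\sharp$ on $\mathcal Q$ by Step 2, and hence on $\mathcal C$, as one sees after pullback to the $S_a$. Therefore $D \simeq \SH^\hol$, and Step 1 gives the proposition.
\end{proof}

\end{document}
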